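# An elementary proof of the Fraga Alves–Neves limit theorem for a finite endpoint in the Gumbel domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fraga Alves and Neves proposed an estimator of a finite right endpoint in the Gumbel domain of attraction. They derived a Gumbel limit for it from a weighted Brownian approximation of the tail quantile process and uniform second-order inequalities. We give a one-page proof using monotonicity and Chebyshev's inequality. It yields an expansion of the estimator for every distribution in the Gumbel domain and every intermediate sequence, with no second-order condition. Separately, we show that the bias hypothesis of the original theorem is incompatible with its other hypotheses. Our expansion does not need that hypothesis, and it identifies the correct centring.

## 1. The theorem, earlier work, and what is new

### Notation

Let $X_1,X_2,\dots$ be i.i.d. with distribution function $F$ and finite right endpoint $x^F$. Let $X_{1,n}\le\dots\le X_{n,n}$ be the order statistics of the first $n$ observations. The tail quantile function $U(u)=F^{\leftarrow}(1-1/u)$, $u>1$, is nondecreasing and tends to $x^F$. Membership of the Gumbel domain means that, for some positive measurable function $a$,

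$$
h_u(x):=\frac{U(ux)-U(u)}{a(u)}\longrightarrow \log x\qquad(u\to\infty)\quad\text{for every }x>0. \tag{$\Pi$}
$$

A sequence of integers $k=k_n$ is *intermediate* if $k\to\infty$ and $k/n\to0$. We always take $n>2k$ and write

$$t=n/k,\qquad L=\log 2 .$$

The symbol $\Rightarrow$ denotes convergence in distribution, and $\Lambda$ is a random variable with distribution function $\exp(-e^{-x})$.

The endpoint estimator of Fraga Alves and Neves [1] is

$$
\hat x=X_{n-k,n}+\hat q,\qquad
\hat q=X_{n,n}-\frac1L\sum_{i=0}^{k-1}\log\Bigl(1+\frac1{k+i}\Bigr)X_{n-k-i,n}.
$$

Their theorem involves two deterministic quantities:

$$
q(u)=\int_u^\infty a(v)\frac{dv}{v},\qquad
D_n=\frac1L\int_{1/(2k)}^1\Bigl[U\Bigl(\frac ts\Bigr)-U\Bigl(\frac t{2s}\Bigr)\Bigr]\frac{ds}{s}.
$$

### The theorem

All statements and numbering quoted from [1] and [2] refer to their arXiv versions. The hypotheses in [1] are as follows.

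- **(H1)** For a function $A(u)\to0$ of constant sign, $(h_u(x)-\log x)/A(u)\to\frac12(\log x)^2$ for every $x>0$. This implies $(\Pi)$.
- **(H2)** $\sqrt k\,A(t)=O(1)$.
- **(H3)** $a(n)/a(t)\to1$.
- **(H4)** $\dfrac{L}{A(t)}\Bigl(\dfrac{D_n}{q(t)}-1\Bigr)\to\lambda\in\mathbb R$.

Two standing assumptions are also in force in [1], namely its "main assumption" (8) and the normalization in its Remark 7:

$$
x^F-U(u)=q(u)+o(a(u)),\qquad A(u)\sim-a(u)/q(u). \tag{S}
$$

**Theorem A** ([1, Theorems 10 and 13]). *In the setting (S), let $k$ be intermediate and assume (H1)–(H4). Let $\hat a$ be any estimator with $\hat a/a(t)\to1$ in probability. Then*

$$
\frac{\hat q-q(t)}{a(t)}\Rightarrow\Lambda-\frac L2-\frac\lambda L,
\qquad
\frac{\hat x-x^F}{\hat a}\Rightarrow\Lambda-\frac L2-\frac\lambda L .
$$

### Earlier work

The only earlier proof of Theorem A that I know is the one in [1]. It separates the maximum from the intermediate order statistics, an idea that we keep. It then uses:

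- a weighted Brownian approximation of the tail quantile process [3, Theorem 2.4.2];
- uniform second-order inequalities for $U$ and $a$ [3, Theorem 2.3.6];
- an expansion of $a$ and a renormalized Brownian approximation [1, Lemma 3 and Proposition 9].

Weak consistency of $\hat x$ is [1, Theorem 5].

Fraga Alves, Neves and Rosário [2] later obtained strong consistency for extreme value index $\gamma\le0$ (their Proposition 1) and limit laws for $\gamma<0$ (Theorem 2). They also obtained a Gumbel limit for a test statistic built from $\hat x$ (Theorem 6). Both limit theorems assume second-order conditions. For the law of $\hat x-x^F$ when $\gamma=0$, they refer to [1].

### What is new

We deduce Theorem A in a few lines from the following expansion.

**Theorem 1.** *Assume only $(\Pi)$ and that $k$ is intermediate. Then $\Lambda_n:=(X_{n,n}-U(n))/a(n)\Rightarrow\Lambda$, and*

$$X_{n-k,n}=U(t)+o_p(a(t)), \tag{1}$$

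$$\hat q=U(n)-U(t)+a(n)\Lambda_n+a(t)\bigl(\tfrac L2+o_p(1)\bigr), \tag{2}$$

$$D_n=U(n)-U(t)+a(n)\bigl(\tfrac L2+o(1)\bigr)+a(t)\bigl(\tfrac L2+o(1)\bigr). \tag{3}$$

The limit of $\Lambda_n$ and relation (1) are classical, and we reprove them. The contribution is (2) and (3) under a first-order condition alone, together with the resulting proof of Theorem A.

The simplification has two sources. First, apart from the term $X_{n,n}$, both $\hat q$ and $D_n$ are averages over the fixed interval $[1,2]$, where monotonicity provides all the uniformity needed. Second, the intermediate order statistics are needed only to accuracy $o_p(a(t))$, so a weak law of large numbers replaces the Gaussian approximation. The tools, namely the quantile transformation and the Pólya–Dini argument for monotone functions, are classical. We use no result from [1], [2] or the theory of regular variation.

Sections 2 and 3 contain the whole proof. Section 4 treats consistency. Section 5 shows that (H1), (H2) and (H4) cannot hold together, which I have not seen noted before. The proof in Sections 2 and 3 makes no use of this incompatibility.

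## 2. Proof of Theorem 1

**Step 1: monotonicity gives uniformity.** If $f$ and $g$ are nondecreasing and $s_0<\dots<s_m$, then

$$
\sup_{[s_0,s_m]}|f-g|\le\max_j|f(s_j)-g(s_j)|+\max_j\bigl(g(s_j)-g(s_{j-1})\bigr).
$$

Hence pointwise convergence of nondecreasing functions to a continuous function is uniform on compact intervals. The same holds for random nondecreasing functions and convergence in probability. In particular, $h_u\to\log$ uniformly on compact subsets of $(0,\infty)$.

**Step 2: two averages.** Let $\mu(ds)=ds/(Ls)$ on $[1,2]$. This is a probability measure with $\int\log s\,d\mu=L/2$. The set where $\lfloor ks\rfloor=k+i$ has mass $L^{-1}\log(1+1/(k+i))$ for $0\le i<k$. Therefore

$$
\hat q=X_{n,n}-\int X_{n-\lfloor ks\rfloor,n}\,d\mu(s). \tag{4}
$$

In the two terms of $D_n$, substitute $v=t/s$ and $v=t/(2s)$ respectively, and cancel the common range $[t,n]$:

$$
D_n=\frac1L\Bigl(\int_t^{2n}-\int_{t/2}^{n}\Bigr)U(v)\frac{dv}v
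=\int\bigl[U(ns)-U(t/s)\bigr]\,d\mu(s). \tag{5}
$$

The last integrand equals $U(n)-U(t)+a(n)h_n(s)-a(t)h_t(1/s)$. By Step 1, both $h_n(s)$ and $-h_t(1/s)$ tend to $\log s$ uniformly on $[1,2]$. This proves (3).

**Step 3: the maximum.** We may take $X_i=U(1/\xi_i)$, with $\xi_i$ independent and uniform on $(0,1)$. If $\xi_{(1)}\le\dots\le\xi_{(n)}$ are their order statistics, then $X_{n-j,n}=U(1/\xi_{(j+1)})$.

For $x>0$ and $n>x$, we have $P(n\xi_{(1)}>x)=(1-x/n)^n\to e^{-x}$. Thus $n\xi_{(1)}$ is tight in $(0,\infty)$, and Step 1 gives

$$
\Lambda_n=h_n\bigl(1/(n\xi_{(1)})\bigr)=-\log(n\xi_{(1)})+o_p(1)\Rightarrow\Lambda .
$$

**Step 4: the intermediate order statistics.** The variable $\xi_{(j)}$ has the $\mathrm{Beta}(j,n+1-j)$ law, with mean $j/(n+1)$ and variance at most $j/n^2$. So for each $s\in[1,2]$, the variable

$$Z_n(s)=t\,\xi_{(\lfloor ks\rfloor+1)}$$

has mean tending to $s$ and variance at most $(2k+1)/k^2\to0$. By Chebyshev's inequality, $Z_n(s)\to s$ in probability. Since $Z_n$ is nondecreasing, Step 1 makes this convergence uniform on $[1,2]$. Combining it with the locally uniform convergence of $h_t$, we get

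$$
\frac{X_{n-\lfloor ks\rfloor,n}-U(t)}{a(t)}=h_t\bigl(1/Z_n(s)\bigr)=-\log s+o_p(1)
\quad\text{uniformly on }[1,2].
$$

Taking $s=1$ gives (1). Integrating against $\mu$ and using (4) gives (2). ∎

## 3. Proof of Theorem A

Subtract (3) from (2) and use (H3):

$$
\frac{\hat q-D_n}{a(t)}=\Lambda_n-\frac L2+o_p(1)\Rightarrow\Lambda-\frac L2. \tag{6}
$$

By (H4) and (S),

$$
\frac{D_n-q(t)}{a(t)}=\frac{A(t)q(t)}{a(t)}\cdot\frac{D_n/q(t)-1}{A(t)}\longrightarrow-\frac\lambda L .
$$

Adding these two relations proves the first limit. By (1) and (S),

$$\hat x-x^F=\hat q-q(t)+o_p(a(t)),$$

so the second limit follows from Slutsky's lemma. ∎

We did not use (H2), and we used (H1) only through $(\Pi)$.

## 4. Consistency

For completeness we prove the other main statement of [1], its Theorem 5. The version below is [2, Proposition 1] with the domain-of-attraction assumption removed. I claim no novelty for the sandwich argument.

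**Proposition 2.** *For any $F$ with $x^F<\infty$ and any positive integers $k=o(n)$, we have $\hat x\to x^F$ almost surely.*

*Proof.* By the identity (4),

$$X_{n,n}\le\hat x\le X_{n,n}+X_{n-k,n}-X_{n-2k,n}.$$

Almost surely no observation exceeds $x^F$, so $|\hat x-x^F|\le x^F-X_{n-2k,n}$.

Fix $\varepsilon>0$. By the strong law, the proportion of observations above $x^F-\varepsilon$ tends almost surely to $1-F(x^F-\varepsilon)>0$. Their number therefore eventually exceeds $2k$, and then $X_{n-2k,n}>x^F-\varepsilon$. ∎

## 5. The correct centring and the bias hypothesis

Adding (1) and (2) gives, under $(\Pi)$ alone,

$$
\hat x=U(n)+a(n)\Lambda_n+a(t)\bigl(\tfrac L2+o_p(1)\bigr). \tag{7}
$$

**Corollary 3.** *Assume $(\Pi)$ and (H3), with $k$ intermediate. Then*

$$
\frac{\hat x-U(n)}{a(t)}\Rightarrow\Lambda+\frac L2,
\qquad\text{whereas}\qquad
\frac{\hat x-x^F}{a(t)}\to-\infty\quad\text{in probability}.
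$$

*Proof.* The first limit follows from (7). For every $x>1$,

$$\frac{x^F-U(n)}{a(n)}\ge h_n(x)\to\log x .$$

The left side therefore tends to infinity, which with (H3) gives the second limit. ∎

Comparing Corollary 3 with Theorem A shows that no distribution and sequence $k$ satisfy all the assumptions of Theorem A. One might suspect the normalization in (S), but the next proposition shows that the conflict is already present without (S).

**Proposition 4.** *Assume (H1) and (H2), with $k$ intermediate, but do not assume (S). Then*

$$\frac{D_n}{q(t)}\to0\qquad\text{and}\qquad \frac{D_nA(t)}{a(t)}\to0 .$$

*Hence (H4) fails, both for the integral $q$ of Section 1 and for any redefinition with $q\sim-a/A$.*

*Proof.* Put $d(u)=U(2u)-U(u)$ and $e(u)=d(2u)-d(u)$. Applying (H1) at $x=2,4,8$ gives

$$
d(u)\sim La(u),\qquad e(u)\sim L^2a(u)A(u)\sim e(2u).
$$

Fix a positive integer $M$ and let $m=\lceil\log_2k\rceil$. For all large $u$ we have $|e(2u)|\le2^{1/(4M)}|e(u)|$. By (H2), uniformly for $0\le j\le Mm$,

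$$
|d(2^jt)-d(t)|\le\sum_{i=0}^{j-1}|e(2^it)|\le Mm\,2^{m/4}|e(t)|
=O\bigl(k^{-1/4}\log k\bigr)\,a(t).
$$

Thus $d(2^jt)\sim La(t)$ uniformly in this range. Also $d(t/2)\sim La(t)$ by $(\Pi)$. Since $2n\le2^{m+1}t$, identity (5) gives

$$
0\le D_n\le U(2n)-U(t/2)\le\sum_{j=-1}^{m}d(2^jt)\sim mLa(t).
$$

In particular, $D_nA(t)/a(t)=O(m/\sqrt k)\to0$.

Because $L<1$, we have $a(v)\ge d(v)$ for large $v$. Telescoping the integral,

$$
q(t)\ge\int_t^\infty d(v)\frac{dv}v=\int_t^{2t}\bigl(x^F-U(v)\bigr)\frac{dv}v
\ge L\bigl(x^F-U(2t)\bigr)\ge L\sum_{j=1}^{Mm}d(2^jt)\sim MmL^2a(t).
$$

So $\limsup D_n/q(t)\le1/(ML)$ for every $M$, and $D_n/q(t)\to0$.

With either meaning of $q$, the expression in (H4) is therefore asymptotic to $-L/A(t)$, which diverges. ∎

Consequently Theorem A remains true, vacuously, if (S) is deleted from its statement. The results that apply to actual distributions are Theorem 1, the limit (6) and Corollary 3, none of which needs (H4) or (S). In particular, under $(\Pi)$ and (H3), every interval $[\hat x-c_1\hat a,\ \hat x+c_2\hat a]$ with fixed $c_1,c_2$ covers $x^F$ with probability tending to zero.

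**Example.** The running example of [1] is the negative Fréchet law with parameter $\beta>0$, for which

$$
U(u)=x^F-(\log u)^{-1/\beta},\qquad a(u)=\beta^{-1}(\log u)^{-1-1/\beta},\qquad q(u)=(\log u)^{-1/\beta}.
$$

Condition (H3) holds for every intermediate $k$ with $\log k=o(\log n)$. This includes the powers of $\log n$ recommended in [1]. Since $(x^F-U(n))/a(n)=\beta\log n$, expansion (7) gives

$$
\frac{\hat x-x^F}{a(n)}+\beta\log n\Rightarrow\Lambda+\frac{\log2}{2}.
$$

For the same $k$, relation (2) gives

$$\frac{\hat q}{q(t)}=1-\Bigl(\frac{\log t}{\log n}\Bigr)^{1/\beta}+o_p(1)\to0\quad\text{in probability}.$$

Thus the auxiliary claim $\hat q/q(t)\to1$ of [1, Proposition 4], from which consistency is derived there, fails in this example. Consistency itself holds, by Proposition 2.

## References

[1] I. Fraga Alves and C. Neves, *Estimation of the finite right endpoint in the Gumbel domain*, Statistica Sinica 24 (2014), 1811–1835. arXiv:1306.1452.

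[2] I. Fraga Alves, C. Neves and P. Rosário, *A general estimator for the right endpoint with an application to supercentenarian women's records*, Extremes 20 (2017), 199–237. arXiv:1412.3972.

[3] L. de Haan and A. Ferreira, *Extreme Value Theory: An Introduction*, Springer, 2006.
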